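\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\dx}{\,\mathrm d}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}

\begin{document}
\allowdisplaybreaks

\title{Weak solutions of the Landau equation fill the vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1996 Villani constructed global weak solutions of the inhomogeneous Landau equation for large data. The existing lower bounds for this equation require pointwise control of the mass and energy densities, which these solutions are not known to have. We prove that every such solution with nonzero mass is strictly positive almost everywhere at each positive time. Locally, the set where the density is below $\eps$ has measure at most $C\abs{\log \eps}^{-\alpha}$, where $\alpha>0$ is absolute and $C$ involves the solution only through its global a priori bounds. The result includes the Coulomb potential, has a local version valid in any domain, and allows for electromagnetic fields that are merely integrable.
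\end{abstract}

\vspace{1em}
{\centering \textbf{Mathematics Subject Classification.} 35Q20, 35B50, 35B09, 82C40, 82D10. \par}
\vspace{1em}

\section{The vacuum problem for the Landau equation}

Let $\Omega\subset\R^3$ be open, $T\in(0,\infty]$ and $\gamma\in[-3,0]$. We write $\cT=\partial_t+v\cdot\nabla_x$ and consider nonnegative functions $f=f(t,x,v)$ on $(0,T)\times\Omega\times\R^3$ which solve
\begin{equation}\label{eq:landau}
	\cT f+F\cdot\nabla_v f=\nabla_v\cdot(\bar a\nabla_v f-\bar b f)=\bar a:\nabla_v^2f-\bar c f .
\end{equation}
Here $\bar a$, $\bar b$, $\bar c$ are the convolutions in $v$ of $f$ with
\begin{equation*}
	a(z)=\abs z^{\gamma}\big(\abs z^2 \mathrm{Id}-z\otimes z\big),\qquad b(z)=\nabla\cdot a(z)=-2\abs z^\gamma z,\qquad c=\nabla\cdot b .
\end{equation*}
Thus $c=-2(\gamma+3)\abs z^\gamma$ if $\gamma>-3$, and $c=-8\pi\delta_0$ for the Coulomb potential $\gamma=-3$. In all cases $\bar c\le0$. Let $B_V$ be the ball of radius $V$ centred at the origin, and set
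\begin{equation*}
	\rho=\int_{\R^3}f\dx v,\qquad \cE=\int_{\R^3}(1+\abs v^2)f\dx v,\qquad m_V=\int_{B_V}\min\{f,1\}\dx v .
\end{equation*}
Throughout we assume that
\begin{enumerate}
	\item[(H1)] $F$ is measurable, $\nabla_v\cdot F=0$ and $\abs{F(t,x,v)}\le(1+\abs v)\Phi(t,x)$,
	\item[(H2)] $\cE$ and $\Phi$ belong to $L^\infty((0,T);L^1_{\mathrm{loc}}(\Omega))$.
\end{enumerate}
The Landau equation proper is the case $F=0$. The assumptions also cover every Lorentz force with fields in $L^\infty_tL^1_{x,\mathrm{loc}}$, and hence the Vlasov--Poisson--Landau and Vlasov--Maxwell--Landau systems with finite energy.

Since $\abs a\le C(\abs z^{-1}+\abs z^2)$ and $\abs b\le C(\abs z^{-2}+\abs z)$, we have for $V\ge1$
\begin{equation}\label{eq:coeff}
	\int_{B_V}\abs{\bar a}\dx v\le CV^5\cE,\qquad \int_{B_V}\big(\abs{\bar b}+\abs F\big)\dx v\le CV^4(\cE+\Phi).
\end{equation}
The coefficient $\bar c$ is locally integrable as well.

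We call $f$ a \emph{renormalized supersolution} of \eqref{eq:landau} if the following three conditions hold. First, $f(t)\in L^1_{\mathrm{loc}}(\Omega\times\R^3)$ for every $t$, and $t\mapsto f(t)$ is continuous in the sense of distributions. Second, $\frac f{1+f}(t,x,\cdot)\in H^1_{\mathrm{loc}}(\R^3)$ for almost all $(t,x)$; we then put $\nabla_vf=(1+f)^2\nabla_v\frac{f}{1+f}$. Third, for $\beta(z)=\frac z{\delta+z}$ and every $\delta\in(0,1]$,
\begin{equation}\label{eq:renorm}
\begin{split}
	\cT\beta(f)+\nabla_v\cdot(F\beta(f))\ge{}&\nabla_v^2:(\bar a\beta(f))-2\nabla_v\cdot(\bar b\beta(f))\\
	&+\bar c\,\big(\beta(f)-f\beta'(f)\big)-\beta''(f)\langle\bar a\nabla_vf,\nabla_vf\rangle
\end{split}
\end{equation}
holds in the sense of distributions, the last term being locally integrable. For smooth $f$, the right-hand side is $\beta'(f)$ times the collision operator.

Inequality \eqref{eq:renorm} is the defining inequality of the \emph{renormalized solutions with a defect measure}. Building on \cite{lions}, Villani \cite{villani} proved that such solutions exist globally for all data with finite mass, energy, entropy and second moment in $x$; see also \cite{av}. These solutions conserve mass, and the other three quantities stay bounded on bounded time intervals. The $H^1_{\mathrm{loc}}$ condition above follows from the integrability of their quadratic term, because $\bar a(t,x,\cdot)$ is locally uniformly positive definite wherever $\rho(t,x)>0$.

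Our main result reads as follows. Functions on the torus are regarded as periodic functions on $\R^3$.

\begin{theorem}\label{thm:global}
	Let $\Omega=\R^3$ or $\Omega=\T^3$, and let $f$ be a renormalized supersolution of \eqref{eq:landau}. Suppose that, for some $K_0\ge 1$ and almost all $t\in(0,T)$,
	\begin{equation*}
		\iint f\dx x\dx v\ge\frac1{K_0},\qquad \iint f\,\big(1+\abs x^2+\abs v^2+\log_+f\big)\dx x\dx v\le K_0,\qquad \sup_y\int_{y+B_1}\Phi\dx x\le K_0,
	\end{equation*}
	where $\abs x^2$ is omitted on the torus. Then $f(t)>0$ almost everywhere, for every $t\in(0,T)$. Moreover, let $\alpha=1/792$. For $\tau,R>0$ there is $C=C(K_0,\tau,R)$ such that
	\begin{align*}
		\abs{\{x\in B_R\colon\rho(t,x)<\eps\}}&\le C\big(\log\tfrac1\eps\big)^{-\alpha},\\
		\abs{\{(x,v)\in B_R\times B_R\colon f(t,x,v)<\eps\}}&\le C\big(\log\log\tfrac1\eps\big)^{-\alpha}
	\end{align*}
	for all $t\in(\tau,T)$ and $\eps\in(0,e^{-e})$.
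\end{theorem}

Lower bounds matter for \eqref{eq:landau} because the diffusion is generated by the solution: $\bar a$ vanishes wherever $\rho$ does. Henderson, Snelson and Tarfulea \cite{hst1,hst2} proved that classical solutions fill the vacuum instantaneously. Their bounds are pointwise, but conditional. In \cite{hst1} they depend on $\sup_{t,x}\cE$ and, for the Coulomb potential, also on $\norm f_\infty$ and on the supremum of a higher moment. The recent result of Henderson, Snelson, Tarfulea and Taskovi\'c \cite{hstt} for the relativistic equation likewise assumes that $f$ and the energy density are bounded. For the Landau--Fermi--Dirac equation, Golding and Henderson \cite{gh} derive the required upper bounds from the exclusion principle. Conditional lower bounds for the Boltzmann equation can be found in \cite{mouhot,briant,ims,hst3}.

For \eqref{eq:landau} with large data, no such upper bounds are available. As far as we know, it was open whether a global weak solution can vanish on a set of positive measure at a positive time. Theorem \ref{thm:global} excludes this.

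The conservation laws play only a minor role, and the result has a local form which is insensitive to boundary conditions.

\begin{theorem}\label{thm:local}
	Let $X\subset X'$ be concentric open balls in $\R^3$ of radii $r<r'$, let $K\ge1$ and $0<t_*<T\le K$. Let $f$ be a renormalized supersolution of \eqref{eq:landau} in $(0,T)\times X'\times\R^3$ with
	\begin{equation}\label{eq:K}
		\int_{X'}(\cE+\Phi)(s,x)\dx x\le K\quad\text{for almost all }s\in(0,T),
	\end{equation}
	and suppose that $\int_0^{t_*}\int_Xm_K\dx x\dx s\ge1/K$. Then there is $C=C(r,r',K)$ such that
	\begin{align}
		\abs{\{x\in X\colon\rho(t,x)<\eps\}}&\le C\big(\log\tfrac1\eps\big)^{-\alpha},\label{eq:mainrho}\\
		\abs{\{(x,v)\in X\times B_K\colon f(t,x,v)<\eps\}}&\le C\big(\log\log\tfrac1\eps\big)^{-\alpha}\label{eq:mainf}
	\end{align}
	for all $t\in[t_*+1/K,T)$ and $\eps\in(0,e^{-e})$.
\end{theorem}

\begin{corollary}\label{cor:smp}
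	Let $\Omega$ be connected, $f$ a renormalized supersolution of \eqref{eq:landau} and $t\in(0,T)$. Then either $f=0$ almost everywhere in $(0,t)\times\Omega\times\R^3$, or $f(t)>0$ almost everywhere in $\Omega\times\R^3$.
\end{corollary}

We have not tried to optimise $\alpha$. Apart from its value, \eqref{eq:mainrho} and \eqref{eq:mainf} cannot be improved under the assumptions of Theorem \ref{thm:local}; see Section \ref{sec:sharp}.

The proofs rest on three lemmas. We start with an inequality for a truncated logarithm of $f$. The idea of passing to the logarithm of a supersolution goes back to Moser \cite{moser1,moser2}; see \cite{gi} for linear kinetic equations, and \cite{ancona,bp} for elliptic equations with an integrable potential. For $L\ge1$ and $z\ge0$ let
\begin{equation*}
	W_L(z)=\frac1L\log\frac{1+z}{e^{-L}+z}=1-\frac1L\int_{e^{-L}}^1\frac{z}{\delta+z}\,\frac{\mathrm d\delta}\delta .
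\end{equation*}
This function is decreasing, convex and Lipschitz, takes values in $[0,1]$, and is a smooth function of $\frac z{1+z}\in[0,1]$. Direct computation gives
\begin{equation}\label{eq:W}
\begin{gathered}
	W_L''\ge L(W_L')^2,\qquad W_L(z)\le\tfrac1L\log\big(1+\tfrac1z\big),\qquad W_L(e^{-L/2})=\tfrac12,\\
	\tfrac14\min\{z,1\}\le1-W_L(z)\le e^L\min\{z,1\}.
\end{gathered}
\end{equation}
We call $s$ a \emph{Lebesgue time} if it is a Lebesgue point of $s\mapsto f(s)\in L^1_{\mathrm{loc}}(\Omega\times\R^3)$. Almost every time has this property.

\begin{lemma}\label{lem:log}
	Let $f$ be a renormalized supersolution, $L\ge1$ and $W=W_L(f)$. Let $s$ be a Lebesgue time, $t\in(s,T)$, and let $\varphi\ge0$ be smooth with compact support in $[s,t]\times\Omega\times\R^3$. Then
	\begin{equation}\label{eq:log}
	\begin{split}
		\iint (W\varphi)(t)&+L\int_s^t\!\!\iint\langle\bar a\nabla_vW,\nabla_vW\rangle\varphi\\
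		&\le\iint (W\varphi)(s)+\int_s^t\!\!\iint W\Big(\cT\varphi+\bar a:\nabla_v^2\varphi+(2\bar b+F)\cdot\nabla_v\varphi\Big).
	\end{split}
	\end{equation}
\end{lemma}

\begin{proof}
	Inequality \eqref{eq:renorm} is linear in $\beta$. Integrating it against $\mathrm d\delta/(L\delta)$, we see that it holds for $\beta=1-W_L$. Using $\nabla_v\cdot F=0$ and $\nabla_v^2:\bar a-2\nabla_v\cdot\bar b+\bar c=0$, we obtain
	\begin{equation*}
		\cT W+\nabla_v\cdot(FW)+W_L''(f)\langle\bar a\nabla_vf,\nabla_vf\rangle\le\nabla_v^2:(\bar aW)-2\nabla_v\cdot(\bar bW)+\bar c\,\big(W-fW_L'(f)\big).
	\end{equation*}
	The last term is nonpositive. By \eqref{eq:W}, the quadratic term is at least $L\langle\bar a\nabla_vW,\nabla_vW\rangle$.

	We test with $\varphi$ times the piecewise linear function of time that vanishes outside $(s,t)$ and equals one on $[s+h,t-h]$, and let $h\to0$. This gives \eqref{eq:log}, provided that
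	\begin{equation*}
		\iint (W\varphi)(t)\le\liminf_{t'\uparrow t}\iint (W\varphi)(t').
	\end{equation*}
	As $W$ is bounded, we may replace $\varphi(t')$ by $\varphi(t)$ here. For $0\le g\in C_c^\infty(\Omega\times\R^3)$, convexity gives $W_L(f(t'))\ge W_L(g)+W_L'(g)(f(t')-g)$. By the continuity of $f$ in time, the lower limit is therefore at least $\iint[W_L(g)+W_L'(g)(f(t)-g)]\varphi(t)$. It remains to let $g\to f(t)$ in $L^1_{\mathrm{loc}}$.
\end{proof}

In particular, if \eqref{eq:K} holds and $0\le\varphi\in C_c^\infty(X'\times\R^3)$ does not depend on time, then \eqref{eq:coeff} yields
\begin{equation}\label{eq:persist}
	\iint W_L(f(t))\varphi\le\iint W_L(f(s))\varphi+C(\varphi,K)(t-s)
\end{equation}
for all Lebesgue times $s$ and all $t>s$. The constant does not depend on $L$.

The next lemma says that all velocities are populated at those points where some mass is present.

\begin{lemma}\label{lem:vel}
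	Let $X\subset X'$ be concentric balls of radii $r<r'$ and let $f$ be a renormalized supersolution satisfying \eqref{eq:K}. Let $I\subset(0,T)$ be an interval of length at most one, let $V,L\ge1$ and set $G_V=\{(s,x)\in I\times X\colon m_V(s,x)\ge1/V\}$. Then
	\begin{equation*}
		\int_{G_V}\int_{B_V}W_L(f)\dx v\dx(s,x)\le C(r,r',K)\,V^{12}L^{-1/2}.
	\end{equation*}
\end{lemma}

\begin{proof}
	Write $W=W_L(f)$. We apply Lemma \ref{lem:log} with $\varphi=\chi(x)\phi(v/V)$, where $\chi\in C_c^\infty(X')$ and $\phi\in C_c^\infty(B_2)$ are cut-off functions equal to one on $X$ and on $B_1$. By \eqref{eq:coeff} and $W\le1$,
	\begin{equation}\label{eq:energy}
		\int_I\int_X\int_{B_V}\langle\bar a\nabla_vW,\nabla_vW\rangle\le CV^4L^{-1}.
	\end{equation}

	Fix $(s,x)\in G_V$, $v\in B_V$ and a unit vector $\xi$. For $v_*\in B_V$ we have
	\begin{equation*}
		\langle a(v-v_*)\xi,\xi\rangle=\abs{v-v_*}^\gamma\operatorname{dist}(v_*,v+\R\xi)^2\ge(2V)^{-3}\operatorname{dist}(v_*,v+\R\xi)^2 .
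	\end{equation*}
	The set of $v_*\in B_V$ with $\operatorname{dist}(v_*,v+\R\xi)^2\le(4\pi V^2)^{-1}$ has measure at most $1/(2V)$. The integral of $\min\{f,1\}$ over the rest of $B_V$ is thus at least $1/(2V)$, and
	\begin{equation}\label{eq:ell}
		\langle\bar a(s,x,v)\xi,\xi\rangle\ge(64\pi)^{-1}V^{-6}.
	\end{equation}
	From \eqref{eq:energy}, \eqref{eq:ell} and the Cauchy--Schwarz inequality we deduce
	\begin{equation}\label{eq:grad}
		\int_{G_V}\int_{B_V}\abs{\nabla_vW}\le CV^{13/2}L^{-1/2}.
	\end{equation}

	For $(s,x)\in G_V$, the set $A=\{v\in B_V\colon f\ge(2V\abs{B_V})^{-1}\}$ has measure at least $1/(2V)$. On this set $W\le CV/L$ by \eqref{eq:W}. Let $W_0$ be the mean of $W(s,x,\cdot)$ over $B_V$. The Poincar\'e inequality in $v$ gives
	\begin{equation*}
		W_0\le\frac{CV}L+\frac1{\abs A}\int_{B_V}\abs{W-W_0}\dx v\le\frac{CV}L+CV^2\int_{B_V}\abs{\nabla_vW}\dx v .
	\end{equation*}
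	We multiply by $\abs{B_V}$, integrate over $G_V$ and use \eqref{eq:grad}.
\end{proof}

Finally, we need a velocity averaging lemma. It is a special case of the classical theory \cite{glps,dlm}; compare also \cite{jv}. We give the short proof in order to have an explicit exponent. Fix an even function $0\le\eta\in C_c^\infty(B_1)$ with integral one and set $\eta_\delta=\delta^{-3}\eta(\cdot/\delta)$. Convolutions with $\eta_\delta$ are taken in $x$. For functions of $(\sigma,x,w)\in\R\times\R^3\times\R^3$ we write $\cT=\partial_\sigma+w\cdot\nabla_x$ and
\begin{equation*}
	[\Theta]=\sup\abs\Theta+\sup\abs{\nabla_w\Theta}+\sup\abs{\nabla_w^2\Theta}.
\end{equation*}

\begin{lemma}\label{lem:avg}
	Let $u\colon\R^7\to[0,1]$ be measurable and supported in the ball of radius $M$ centred at the origin. Suppose that $\abs{\int u\,\cT\Theta}\le M[\Theta]$ for all $\Theta\in C^\infty(\R^7)$ with $[\Theta]<\infty$. Then $\bar u=\int u\dx w$ satisfies
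	\begin{equation*}
		\norm{\bar u-\eta_\delta*\bar u}_{L^1(\R^4)}\le C(M)\,\delta^{1/7},\qquad\delta\in(0,1).
	\end{equation*}
\end{lemma}

\begin{proof}
	Let $Pg=\eta_{\delta/2}*g-\eta_\delta*g$ and $h=\delta^{5/7}$. Given $\psi\in C_c^\infty(\R^4)$ with $\abs\psi\le1$, we set
	\begin{equation*}
		\Theta(\sigma,x,w)=\int_0^h\Big(1-\frac\tau h\Big)(P\psi)(\sigma+\tau,x+\tau w)\dx\tau .
	\end{equation*}
	Then $[\Theta]\le Ch^3\delta^{-2}=C\delta^{1/7}$, and $\cT\Theta=-P\psi+\frac1h\int_0^h(P\psi)(\sigma+\tau,x+\tau w)\dx\tau$. By duality,
	\begin{equation*}
		\norm{P\bar u-Pu_h}_{L^1}\le C\delta^{1/7},\qquad\text{where }\ u_h(\sigma,x)=\frac1h\int_0^h\!\!\int u(\sigma-\tau,x-\tau w,w)\dx w\dx\tau .
	\end{equation*}
	We take the Fourier transform in $(\sigma,x)$. The function $q(y)=\int_0^1e^{-i\tau y}\dx\tau$ belongs to $L^2(\R)$, so that
	\begin{equation*}
		\abs{\hat u_h(\omega,\xi)}^2=\abs{\int_{B_M}q\big(h(\omega+w\cdot\xi)\big)\hat u(\omega,\xi,w)\dx w}^2\le\frac C{h\abs\xi}\int\abs{\hat u(\omega,\xi,w)}^2\dx w .
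	\end{equation*}
	The symbol of $P$ is bounded by $C(\delta\abs\xi)^{1/2}$. Hence $\norm{Pu_h}_{L^2}\le C(\delta/h)^{1/2}=C\delta^{1/7}$. The same bound holds in $L^1$, since $Pu_h$ is supported in a fixed ball. Thus $\norm{P\bar u}_{L^1}\le C\delta^{1/7}$, and we sum this estimate over the scales $2^{-k}\delta$, $k\ge0$.
\end{proof}

\section{Following fast particles to estimate the logarithm of the density}

The mass spreading arguments of \cite{hst1,hstt,gh} have three stages: diffusion in $v$ where the mass is located, free flight to the destination, and diffusion in $v$ at the destination. We keep this order. In those works each stage is carried out with a barrier or a stochastic process, and this requires bounded coefficients.

For the free flight we instead compare the values of the logarithm at the two ends of a family of trajectories. The derivatives are moved onto the weight against which the trajectories are averaged. This technique is due to Niebel and Zacher \cite{nz} for parabolic equations and was extended to linear kinetic equations in \cite{dmnz}. There the coefficients are bounded and uniformly elliptic, and the errors are absorbed by the quadratic gradient term. Here this is not possible. There is no ellipticity in the vacuum, and for a cold local Maxwellian the quantity $\langle\bar a^{-1}\bar b,\bar b\rangle$ is of the order of density over temperature, for which we have no bound.

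We make the errors small by using large speeds. A particle of speed $V$ crosses a fixed ball in time $1/V$, and by \eqref{eq:coeff} the mean effect of the collisions and of the force is then $O(1/V)$. This gain only holds against smooth weights, whereas the mass sits on a set that is merely measurable. Lemma \ref{lem:avg} allows us to replace this set by a small ball.

In the next two lemmas, $X\subset X'$ are concentric balls of radii $r<r'$, and $X''$ is the concentric ball of radius $(r+r')/2$. The function $f$ is a renormalized supersolution in $(0,T)\times X'\times\R^3$ which satisfies \eqref{eq:K} with $K\ge1$. We consider a time $t\in[1/K,T)$ such that
\begin{equation}\label{eq:mass}
	\int_Xm_K(s,x)\dx x\ge\frac1K\quad\text{for almost all }s\in(t-1/K,t).
\end{equation}
All constants depend only on $r$, $r'$ and $K$.

\begin{lemma}\label{lem:density}
	Under these assumptions we have, for all $N\ge2$,
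	\begin{equation*}
		\abs{\{x\in X\colon m_N(t,x)<1/N\}}\le C(\log N)^{-\alpha}.
	\end{equation*}
	In particular, \eqref{eq:mainrho} holds.
\end{lemma}

\begin{proof}
	We may assume that $X$ is centred at the origin and that $N$ is larger than any given constant. Let
	\begin{equation*}
		L=\tfrac12\log N,\qquad V=L^{1/22},\qquad\delta=V^{-7/36},\qquad\Lambda=3r'+1 .
	\end{equation*}
	We pass to the scale of the fast particles and define
	\begin{equation*}
		U(\sigma,x,w)=W_L\big(f(t+\sigma/V,x,Vw)\big),\qquad\sigma\in(-3,0].
	\end{equation*}
	Let $-3<\sigma_1<0$ be such that $t+\sigma_1/V$ is a Lebesgue time, and let $\Theta\ge0$ be smooth with compact support in $[\sigma_1,0]\times X'\times B_\Lambda$. We apply Lemma \ref{lem:log} to $\varphi(s,x,v)=V^{-3}\Theta(V(s-t),x,v/V)$. We have $\abs{\nabla_v\varphi}\le V^{-4}[\Theta]$ and $\abs{\nabla_v^2\varphi}\le V^{-5}[\Theta]$, and the time interval has length at most $3/V$. Hence \eqref{eq:coeff} and \eqref{eq:K} give
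	\begin{equation}\label{eq:fast}
		\iint(U\Theta)(0)\le\iint(U\Theta)(\sigma_1)+\int_{\sigma_1}^0\!\iint U\,\cT\Theta+\frac CV[\Theta].
	\end{equation}

	Our first aim is to find a small ball on which $U$ is small on average. Consider
	\begin{equation*}
		G=\big\{(\sigma,x)\in(-2,-1)\times X\colon m_K(t+\sigma/V,x)\ge(2K\abs X)^{-1}\big\}.
	\end{equation*}
	As $m_K\le\abs{B_K}$, assumption \eqref{eq:mass} implies $\abs G\ge(2K\abs{B_K})^{-1}$. For large $V$ we have $m_{\Lambda V}\ge1/(\Lambda V)$ at the points corresponding to $G$. Lemma \ref{lem:vel} and the change of variables therefore yield
	\begin{equation}\label{eq:source}
		\int_G\int_{B_\Lambda}U\dx w\dx(\sigma,x)\le CV^{-2}V^{12}L^{-1/2}=CV^{-1}.
	\end{equation}
	Let $\chi_0\in C_c^\infty((-3,0)\times X'\times B_\Lambda;[0,1])$ be equal to one on $[-2,-1]\times X''\times B_{2r'}$, and set $u=\chi_0U$. Given $\Theta\in C^\infty(\R^7)$ with $[\Theta]<\infty$, we use \eqref{eq:fast} with the nonnegative functions $\chi_0([\Theta]\pm\Theta)$ and with $\sigma_1$ close to $-3$. The boundary terms vanish, and we find
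	\begin{equation*}
		\mp\int u\,\cT\Theta\le\int U([\Theta]\pm\Theta)\,\cT\chi_0+C[\Theta]\le C[\Theta].
	\end{equation*}
	So Lemma \ref{lem:avg} applies to $u$. Together with \eqref{eq:source} it gives
	\begin{equation*}
		\int_G\eta_\delta*\bar u\le CV^{-1}+C\delta^{1/7}\le CV^{-1/36}.
	\end{equation*}
	Since $\abs G$ is bounded from below, there is $(\sigma_1,y)\in G$ such that $t+\sigma_1/V$ is a Lebesgue time and
	\begin{equation}\label{eq:ball}
		\iint u(\sigma_1,x,w)\,\eta_\delta(x-y)\dx x\dx w\le CV^{-1/36}.
	\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
	\draw[thick,->] (0,0) -- (7.6,0) node[right] {$\sigma$};
	\draw[thick,->] (0,0) -- (0,3.6) node[left] {$x$};
	\draw (0.6,0.4) rectangle (6.6,3.4);
	\draw (2.6,0.9) rectangle (4.6,2.9);
	\foreach \z in {0.9,1.4,1.9,2.4,2.9} \draw[dotted,thick] (3.5,1.5) -- (6.6,\z);
	\draw[line width=2pt] (3.5,1.38) -- (3.5,1.62);
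	\draw[line width=2pt] (6.6,0.9) -- (6.6,2.9);
	\node[left] at (3.5,1.5) {\tiny $(\sigma_1,y)$};
	\node[right] at (6.6,1.9) {$X$};
	\node[below right] at (0.6,3.4) {$X'$};
	\foreach \p/\l in {0.6/-3,2.6/-2,4.6/-1,6.6/0} \draw[thick] (\p,0) -- (\p,-0.1) node[below] {\small $\l$};
\end{tikzpicture}
\caption{The lines joining $y+B_\delta$ at time $\sigma_1$ to $X$ at time $0$. The inner rectangle contains the set $G$.}\label{fig:lines}
\end{figure}

	Next, we follow the straight lines from this ball to the points of $X$, see Figure \ref{fig:lines}. Let $\chi\in C_c^\infty(X'';[0,1])$ be equal to one on $X$, and define
	\begin{equation*}
		\Theta(\sigma,x,w)=\eta_\delta\big(x+(\sigma_1-\sigma)w-y\big)\,\chi(x-\sigma w),\qquad\sigma\in[\sigma_1,0].
	\end{equation*}
	Then $\cT\Theta=0$ and $[\Theta]\le C\delta^{-5}$. For large $V$ we have $y+B_\delta\subset X''$. On the support of $\Theta$, the point $x$ thus lies on a segment with both ends in $X''$, and these ends differ by $\sigma_1w$. As $\abs{\sigma_1}>1$, it follows that $x\in X''$ and $\abs w<2r'$. Consequently $\Theta$ is admissible in \eqref{eq:fast}, and $\Theta(\sigma_1,x,w)\le\eta_\delta(x-y)\chi_0(\sigma_1,x,w)$. From \eqref{eq:fast} and \eqref{eq:ball} we obtain
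	\begin{equation}\label{eq:arrive}
		\int_X\int U(0,x,w)\,\eta_\delta(x+\sigma_1w-y)\dx w\dx x\le CV^{-1/36}+CV^{-1}\delta^{-5}\le CV^{-1/36}.
	\end{equation}

	Now let $x\in X$ satisfy $m_N(t,x)<1/N=e^{-2L}$. The function $w\mapsto\eta_\delta(x+\sigma_1w-y)$ is supported in $B_\Lambda$ and has integral $\abs{\sigma_1}^{-3}\ge1/8$. For large $N$ we have $\Lambda V\le N$, and \eqref{eq:W} shows that
	\begin{equation*}
		\int\big(1-U(0,x,w)\big)\eta_\delta(x+\sigma_1w-y)\dx w\le C\delta^{-3}V^{-3}e^Lm_N(t,x)\le Ce^{-L}\le\frac1{16}.
	\end{equation*}
	The inner integral in \eqref{eq:arrive} is therefore at least $1/16$ at every such point. The set of these points has measure at most $CV^{-1/36}=CL^{-1/792}$, as claimed. Estimate \eqref{eq:mainrho} follows with $N=1/\eps$, because $\rho\ge m_N$.
\end{proof}

The mass which has arrived may be exponentially small, and so may the ellipticity it generates. Spreading it to all velocities costs a second logarithm. The same mechanism causes the double exponential decay found in \cite{hstt} near the light cone.

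\begin{lemma}\label{lem:f}
	Under the same assumptions, \eqref{eq:mainf} holds.
\end{lemma}

\begin{proof}
	We may assume that $\eps$ is small. Define $L$ and $N$ by $\eps=e^{-L/2}$ and $L=N^{28}$, so that $N\ge2K$. Let $I=(t-1/N,t)$ and $G_N=\{(s,x)\in I\times X''\colon m_N(s,x)\ge1/N\}$. Lemma \ref{lem:density} applies at every time $s\in I$, with $X''$ and $2K$ in place of $X$ and $K$. Hence
	\begin{equation*}
		\abs{(I\times X'')\setminus G_N}\le CN^{-1}(\log N)^{-\alpha}.
	\end{equation*}
	Fix $\varphi\in C_c^\infty(X''\times B_{2K};[0,1])$ equal to one on $X\times B_K$. We use Lemma \ref{lem:vel} on $G_N$ and the bound $W_L\le1$ on its complement, and get
	\begin{equation*}
		N\int_I\iint W_L(f(s))\varphi\dx s\le CN^{13}L^{-1/2}+C(\log N)^{-\alpha}\le C(\log N)^{-\alpha}.
	\end{equation*}
	Averaging \eqref{eq:persist} over $s\in I$, we conclude that $\iint W_L(f(t))\varphi\le C(\log N)^{-\alpha}$. By \eqref{eq:W} we have $W_L(f(t))\ge1/2$ on $\{f(t)<\eps\}$. Since $28\log N\ge\log\log\frac1\eps$, this proves \eqref{eq:mainf}.
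\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
	Let $R_0=2K_0$ and $\log N_0=4K_0^2$. Let $D=B_{R_0}\times B_{R_0}$ in the case of $\R^3$, and $D=\T^3\times B_{R_0}$ in the case of the torus. For almost every $s$, the mass of $f(s)$ outside $D$ is at most $K_0/R_0^2=1/(4K_0)$. Its mass on $\{f(s)>N_0\}$ is at most $K_0/\log N_0=1/(4K_0)$. Hence
	\begin{equation*}
		\iint_D\min\{f(s),1\}\ge\frac1{N_0}\iint_{D\cap\{f(s)\le N_0\}}f(s)\ge\frac1{2K_0N_0}.
	\end{equation*}
	Let $X$ be a ball containing $B_R$ and $B_{R_0}$, and also a period cell in the case of the torus. Let $X'$ be the concentric ball of twice the radius. Then \eqref{eq:K} and \eqref{eq:mass} hold for all $t\in(\tau,T)$, with some $K=K(K_0,\tau,R)\ge R$. Lemmas \ref{lem:density} and \ref{lem:f} give the two estimates. Positivity follows by letting $\eps\to0$, since $\tau$ and $R$ are arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
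	Let $\varphi$ be as in the proof of Lemma \ref{lem:f}, and let $C_0$ be the corresponding constant in \eqref{eq:persist}. We set
	\begin{equation*}
		Y_L(s)=\iint\big(1-W_L(f(s))\big)\varphi,\qquad\kappa=\min\Big\{\frac1{4K^2},\frac{\abs X\abs{B_K}}4\Big\},\qquad h=\min\Big\{\frac\kappa{2C_0},\frac1K\Big\}.
	\end{equation*}
	By assumption there is a Lebesgue time $s_0<t_*$ with $\int_Xm_K(s_0,x)\dx x\ge K^{-2}$. Thus $Y_1(s_0)\ge\kappa$ by \eqref{eq:W}.

	Suppose that $Y_L(s)\ge\kappa$ for some $L\ge1$ and some Lebesgue time $s$. By \eqref{eq:persist} and \eqref{eq:W},
	\begin{equation*}
		\int_{X''}m_{2K}(s',x)\dx x\ge e^{-L}Y_L(s')\ge\tfrac12\kappa e^{-L},\qquad s<s'<\min\{s+h,T\}.
	\end{equation*}
	Lemmas \ref{lem:density} and \ref{lem:f} therefore apply at every time $t<T$ in $[s+h/2,s+h]$, with $X''$ in place of $X$ and $\max\{2K,2/h,2e^L/\kappa\}$ in place of $K$. This proves \eqref{eq:mainrho} and \eqref{eq:mainf} at these times, with a constant depending also on $L$.

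	In particular, there is $L'=L'(L,r,r',K)\ge1$ such that $f(t)\ge e^{-L'/2}$ on at least half of $X\times B_K$. Then $Y_{L'}(t)\ge\kappa$ by \eqref{eq:W}. We can thus repeat the argument from any Lebesgue time in $[s+h/2,s+h]$, with the same step $h$. Starting from $s_0$, the $j$-th repetition covers all times $t<T$ with $jh/2<t-s_0<jh$. Every $t\in[t_*+1/K,T)$ is covered for some $j\le2K/h$, so the final constant depends only on $r$, $r'$ and $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smp}]
	We may assume $T<\infty$. If the first alternative fails, there are $t_*<t$ and a ball $X$ with $\overline X\subset\Omega$ such that Theorem \ref{thm:local} applies for all large $K$. Hence $f(s)>0$ almost everywhere in $X\times\R^3$ for every $s>t_*$. The theorem then applies to any ball that meets $X$ and has closure in $\Omega$, with any larger value of $t_*$. As $\Omega$ is connected, every point is reached by a finite chain of such balls.
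\end{proof}

\section{Optimality of the logarithms}\label{sec:sharp}

A narrow and high potential barrier has a small force in $L^1$. This observation shows that Theorem \ref{thm:local} cannot be upgraded to a pointwise bound, and that both estimates have the right form.

\begin{lemma}
	Let $\gamma=-3$, $X=B_1$, $X'=B_2$, $T=2$ and $t_*=1/2$. There are $K\ge2$ and $c_0>0$ with the following property. For all small $\eps>0$ the assumptions of Theorem \ref{thm:local} are satisfied, with suitable smooth forces $F$, by
	\begin{enumerate}
		\item a smooth stationary solution with $\abs{\{x\in X\colon\rho(1,x)<\eps\}}\ge c_0(\log\frac1\eps)^{-3/2}$,
		\item a smooth supersolution with $\abs{\{(x,v)\in X\times B_1\colon f(1,x,v)<\eps\}}\ge c_0(\log\log\frac1\eps)^{-3}$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Let $S$ be large and $\ell=S^{-1/2}$. Fix $\psi_0\in C_c^\infty(B_2;[0,1])$ equal to one on $B_1$, and set $\psi=S\psi_0(\cdot/\ell)$ and $F=-\nabla\psi$. The norm $\norm F_{L^1}$ does not depend on $S$. The function $M=\exp(-\psi(x)-\abs v^2/2)$ is a stationary solution of \eqref{eq:landau}. It is the standard Gaussian $\exp(-\abs v^2/2)$ for $\abs x\ge2\ell$, so the assumptions of Theorem \ref{thm:local} hold uniformly in $S$. Its density equals $(2\pi)^{3/2}e^{-S}$ on $B_\ell$. The choice $S=2\log\frac1\eps$ proves the first claim.

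	For the second claim, fix $\zeta_0\in C_c^\infty(B_{1/2}\times B_{1/4};[0,1])$ equal to one on some open set, and let
	\begin{equation*}
		\zeta(t,x,v)=\zeta_0\Big(\frac{x-tv}\ell,\frac v\ell\Big),\qquad\lambda(t)=e^{S/2-t},\qquad f=e^{t-\lambda\zeta}M .
	\end{equation*}
	For $t\in(0,2)$ the support of $\zeta$ lies in $\{\abs x<\ell\}$, where $F=0$. Since $\cT\zeta=0$, we get $\cT f+F\cdot\nabla_vf=(1+\lambda\zeta)f$. For $\abs x\ge\ell$ the function $f(t,x,\cdot)$ is a Maxwellian, and the collision operator vanishes.

	For $\abs x<\ell$ we have $f\le e^{2-S}e^{-\abs v^2/2}$. Using $\langle a(v-v_*)v,v\rangle=\langle a(v-v_*)v_*,v_*\rangle$, we see that $\abs{\bar a}+\langle\bar av,v\rangle+\abs{\bar c}\le Ce^{-S}$. Moreover $\abs{\nabla_v^2\zeta}\le CS$, and $\abs{\nabla_v\zeta}^2\le CS\zeta$ because $\zeta_0\ge0$ has bounded second derivatives. Therefore
	\begin{align*}
		\frac{\bar a:\nabla_v^2f-\bar cf}f&=\bar a:\nabla_v^2\log f+\langle\bar a\nabla_v\log f,\nabla_v\log f\rangle-\bar c\\
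		&\le Ce^{-S}\big(1+S\lambda+S\lambda^2\zeta\big)\le1+\lambda\zeta
	\end{align*}
	for large $S$, as $\lambda\le e^{S/2}$. Thus $f$ is a classical supersolution, and hence a renormalized one. The assumptions of Theorem \ref{thm:local} again hold uniformly in $S$. At time one, $f\le\exp(1-e^{S/2-1})$ on the set $\{\zeta=1\}$, whose measure is a constant multiple of $\ell^6=S^{-3}$. We choose $S=4\log\log\frac1\eps$.
\end{proof}

\section{Further comments}

Lemma \ref{lem:density} gives more than a bound on the density. By \eqref{eq:ell}, at each positive time the matrix $\bar a(t,x,\cdot)$ is bounded from below by $(64\pi)^{-1}N^{-6}$ on $B_N$, for all $x\in X$ outside a set of measure $C(\log N)^{-\alpha}$. This is an unconditional substitute for the uniform ellipticity used in the regularity theory.

The constants in Theorem \ref{thm:global} involve no norm of $f$ beyond the global a priori bounds. They are thus uniform in time on the torus, as long as those bounds are. For a classical solution they do not deteriorate as a possible blow-up time is approached.

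Several questions remain open. The best exponent in \eqref{eq:mainrho} lies between $1/792$ and $3/2$, and we do not know whether $\log\rho(t)$ is locally integrable. The examples of Section \ref{sec:sharp} use an external force, so they do not rule out pointwise bounds when $F=0$. Finally, we have not treated hard potentials. For $\gamma>0$ the energy no longer controls $\bar a$, and for $\gamma=1$ a large speed no longer makes the error in \eqref{eq:fast} small.

\end{document}
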